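# The Sequential Product without Purity

Claude

*Autonomous unpublished manuscript*

## Introduction

**1** How much must one assume to be sure that measuring an effect $p$ and then an effect $q$ is described by the *Lüders product* $\sqrt p\,q\sqrt p$? The answer in Westerbaan's thesis [W, 106 I] is that on the effects $[0,1]_{\mathscr A}$ of a von Neumann algebra $\mathscr A$ it is the only binary operation $*$ such that, for every effect $p$:

- **A.** $p*1=p$;
- **B.** $p*(\,\cdot\,)$ is the restriction of a pure map $\mathscr A\to\mathscr A$;
- **C.** $p*(p*q)=(p*p)*q$ for all effects $q$;
- **D.** $p=q*q$ for some effect $q$;
- **E.** $p*e\le e'^\perp\iff p*e'\le e^\perp$ for all projections $e,e'$.

Purity is a strong demand: it includes normality and complete positivity, and it is defined by universal properties that range over all von Neumann algebras. Whether D is needed is left open in [W, 106 IV].

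We improve this theorem in two ways. First, we show that on a properly infinite algebra purity, D and E can *all* be dropped, in return for a stronger form of A and C. Second, on an arbitrary algebra we replace A and B by one elementary consequence of them, and we determine exactly when D is redundant.

**II Definition.** A binary operation $*$ on $[0,1]_{\mathscr A}$ is *coherent* when

- **L1.** $p*(q+r)=p*q+p*r$ whenever $q+r\le1$ (we say $*$ is *additive*);
- **L2.** $p*q=pq$ whenever $pq=qp$;
- **L3.** $p*(q*r)=(p*q)*r$ whenever $p*q=q*p$.

Write $p|q$ for $p*q=q*p$. We call $*$ a *Gudder–Greechie product* [GG] when

- **S1.** $*$ is additive;
- **S2.** $1*p=p$;
- **S3.** $p*q=0$ implies $q*p=0$;
- **S4.** $p|q$ implies $p|q^\perp$ and $p*(q*r)=(p*q)*r$;
- **S5.** $r|p$ and $r|q$ imply $r|p*q$, and also $r|p+q$ when $p+q\le 1$.

The Lüders product is a Gudder–Greechie product [GN, GG], and every Gudder–Greechie product is coherent (6 II). Neither notion involves continuity.

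**III Theorem.** *For a von Neumann algebra $\mathscr A$ the following are equivalent.*

1. *The Lüders product is the only coherent operation on $[0,1]_{\mathscr A}$.*
2. *The Lüders product is the only Gudder–Greechie product on $[0,1]_{\mathscr A}$.*
3. *$\mathscr A$ is the direct sum of a commutative and a properly infinite algebra (either may be zero).*

*Moreover, on every $\mathscr A$ the Lüders product is the only coherent operation that obeys E.*

In particular, the Gudder–Greechie axioms alone determine the sequential product on every infinite-dimensional Hilbert space and on every type III algebra.

**IV** For the second result consider the axiom

- **B′.** $p*(\,\cdot\,)$ is additive and has range $[0,p]$.

Call non-zero projections $e,e'$ with $e\mathscr Ae'=\{0\}$ *twins* if $e\mathscr Ae$ and $e'\mathscr Ae'$ are $*$-isomorphic, and *Jordan twins* if these corners are Jordan isomorphic.

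**V Theorem.** *Let $\mathscr A$ be a von Neumann algebra.*

1. *The Lüders product is the only operation that obeys B′, C, D and E.*
2. *It is the only one that obeys B′, C and E iff $\mathscr A$ has no Jordan twins.*
3. *It is the only one that obeys A, B, C and E iff $\mathscr A$ has no twins.*

Since A and B imply B′, part 1 contains [W, 106 I]. Part 3 solves the problem [W, 106 IV]: D is redundant on every factor, and it is needed already on $\mathbb C^2$.

**2 Earlier work.** Gudder asked whether S1–S5 determine the product on a Hilbert space [G, Problem 2]. Liu and Wu [LW] showed that they do not when the dimension is finite and at least two, by means of the *twisted products*
$$p*_tq\;:=\;p^{1/2+it}\,q\,p^{1/2-it}\qquad(t\in\mathbb R).$$
Shen and Wu [SW] gave further examples, again in finite dimension. To our knowledge the infinite-dimensional case had not been decided, and by 1 III its answer is the opposite one.

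The characterisations we know that cover infinite dimensions all assume something extra. Gudder and Latémolière [GL] use trace duality, continuity and preservation of pure states. The theorems of [WW] and [W] use purity and E, and the ideas of [W] were carried to Jordan algebras, still with purity, in [WWW] and [vdW2, 4.6.17]. Van de Wetering [vdW1] adds to S1–S5 a condition such as invariance under order isomorphisms.

The proof of 1 III has two halves. We first show that a coherent operation on a properly infinite algebra is locally a twisted product (8 II). We then construct, for each $t\ne0$, non-commuting effects with $a*_tb=b*_ta$ (10 II), and these are incompatible with L3.

**3 Conventions.** We write $p^\perp=1-p$, and $\lceil a\rceil$ for the support projection of $a\ge0$. Tensor products are von Neumann tensor products. An algebra is *properly infinite* if it has no non-zero finite central projection.

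An additive operation $*$ is monotone, hence homogeneous, in its second argument. So $p*(\,\cdot\,)$ extends uniquely to a positive linear map $f_p\colon\mathscr A\to\mathscr A$.

Besides the comparison theory of projections [KR, Ch. 6] we use the following facts.

1. If $f$ is positive and $f(e^\perp)=0$ for a projection $e$, then $f(a)=f(eae)$ [W, 63 IV].
2. If $r\ge0$ and $0\le b\le r^2$, then $b=rcr$ for a unique effect $c\le\lceil r\rceil$ [W, 81 VI, VIII]. Also $\lceil d^*bd\rceil=\lceil d^*\lceil b\rceil d\rceil$ for $b\geq 0$ [W, 60 VII].
3. A unital order isomorphism of von Neumann algebras is a Jordan isomorphism [K2], and thus a direct sum of a $*$-isomorphism and a $*$-anti-isomorphism [K1].
4. A positive unital map $\varphi$ obeys $\varphi(a)^2\le\varphi(a^2)$ for self-adjoint $a$ [K2]. The self-adjoint $a$ with equality form a norm-closed Jordan subalgebra, the *definite set*. On it $\varphi$ is a Jordan homomorphism, and $\varphi(aba)=\varphi(a)\varphi(b)\varphi(a)$ for $a$ in the definite set and arbitrary $b$ [S, §2.1].
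5. A pure map $f$ has the form $\sqrt{f(1)}\,\alpha(e(\,\cdot\,)e)\sqrt{f(1)}$, where $e$ is its carrier and $\alpha\colon e\mathscr Ae\to\lceil f(1)\rceil\mathscr A\lceil f(1)\rceil$ is a $*$-isomorphism. Every map of this form is pure [W, 99 IX, 100 III].

## Division and Square Roots

**4** We begin with Theorem 1 V, which rests on a description of the individual maps $f_p$.

**II Definition.** A positive linear map $f\colon\mathscr A\to\mathscr A$ is *full* if it maps $[0,1]$ onto $[0,f(1)]$. It is *symmetric* if $f(e)e'=0\iff f(e')e=0$ for all projections $e,e'$.

So B′ says that $f_p$ is full with $f_p(1)=p$, and E says that $f_p$ is symmetric. Pure maps are full by facts 2 and 5. A full map need not be completely positive (the transpose). Nor need a faithful full map be injective (a faithful conditional expectation onto a proper isomorphic subalgebra, followed by the isomorphism).

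**III Lemma** (cf. [W, 104 IV]). *Let $c\ge0$ with $\lceil c\rceil=1$, and let $e,g$ be projections with $\lceil cgc\rceil\le e$ and $\lceil cg^\perp c\rceil\le e^\perp$. Then $ce=ec$ and $g=e$.*

*Proof.* We have $gce^\perp=0=g^\perp ce$, so $gc=gce=ce$. Then $c^2e=cgc$ is self-adjoint, so $e$ commutes with $c^2$ and with $c$. Now $gc=ec$ gives $g=e$. ∎

**IV Lemma.** *Let $r,q$ be effects with $\lceil r\rceil=\lceil q\rceil=1$, and let $\tau\colon\mathscr A\to\mathscr A$ be a unital Jordan homomorphism with $\lceil rer\rceil=\lceil q\tau(e)q\rceil$ for all projections $e$. Then $\tau=\mathrm{id}$ and $rq=qr$. Moreover, writing $e_n:=1_{[1/n,1]}(rq)$, we have $qe_n=z_nre_n$ for some central $z_n\ge0$.*

*Proof.* (Based on [W, 104 VII], where $\tau$ is a $*$-automorphism.) If $e$ commutes with $r$, then $\lceil rer\rceil=e$ and $\lceil re^\perp r\rceil=e^\perp$. So $\tau(e)=e$ and $qe=eq$ by III. Hence $rq=qr$, $e_n\uparrow1$ and $\tau(e_n)=e_n$.

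Thus $\tau$ restricts to $e_n\mathscr Ae_n$, in which $re_n$ has an inverse $d$. Put $c:=dq$, which is positive and invertible in this corner. Conjugating the hypothesis by $d$ gives $\lceil c\tau(e)c\rceil=e$ for every projection $e\le e_n$. By III, $\tau$ is the identity on $e_n\mathscr Ae_n$ and $c$ is central there, so $c=z_ne_n$ with $z_n\geq 0$ central in $\mathscr A$. Finally, $e_n\tau(a)e_n=\tau(e_nae_n)=e_nae_n$ for all $n$, so $\tau(a)=a$. ∎

**V Proposition.** *Let $f$ be full and symmetric, with $p:=f(1)\le1$ and $s:=\lceil p\rceil$. Then*
$$f(a)=\sqrt p\;\vartheta(sas)\sqrt p$$
*for a unique Jordan automorphism $\vartheta$ of $s\mathscr As$. We have $\vartheta^2=\mathrm{id}$, and $\vartheta(p)$ commutes with $p$. If $\vartheta$ fixes the centre of $s\mathscr As$ pointwise, then $\vartheta(p)=p$.*

*Proof.* By symmetry, a projection $e$ has $f(e)=0$ iff $pe=0$. So $f(a)=f(sas)$ by fact 1, and we may assume that $s=1$. Then $f$ is faithful, because every non-zero positive element dominates a positive multiple of a non-zero projection.

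Put $r:=\sqrt p$. By fact 2, $f=r\vartheta(\,\cdot\,)r$ for a unique linear map $\vartheta$. This map is positive, unital and faithful, and it maps $[0,1]$ onto $[0,1]$.

*(A section of $\vartheta$.)* Let $\mathscr D$ be the definite set of $\vartheta$. By faithfulness, $\vartheta$ is an injective, hence isometric, Jordan homomorphism on $\mathscr D$. Given a projection $e$, pick an effect $a$ with $\vartheta(a)=e$. Then
$$e=\vartheta(a)^2\le\vartheta(a^2)\le\vartheta(a)=e,$$
so $a\in\mathscr D$. Thus $\vartheta(\mathscr D)$ is a closed real subspace containing all projections, and so it contains all self-adjoint elements.

Inverting gives a unital Jordan homomorphism $\sigma\colon\mathscr A\to\mathscr A$ with $\vartheta\sigma=\mathrm{id}$ and $\vartheta(\sigma(b)a\sigma(b))=b\vartheta(a)b$. By faithfulness, for $a,b\ge0$,
$$\vartheta(a)\,b=0\iff a\,\sigma(b)=0 .$$

*(The section is an involution.)* For projections $e,e'$ we get
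$$f(e')e=0\iff f(e)e'=0\iff\vartheta(e)\,re'r=0\iff e\,\sigma(re'r)=0 .$$
Writing $q:=\sigma(r)$, this says that $\lceil r\vartheta(e')r\rceil=\lceil q\sigma(e')q\rceil$. Taking $e'=1$ gives $\lceil q\rceil=1$. Taking $e'=\sigma(e)$ gives $\lceil rer\rceil=\lceil q\sigma^2(e)q\rceil$. By IV, $\sigma^2=\mathrm{id}$ and $rq=qr$. So $\vartheta=\sigma$, and $\vartheta(p)=q^2$ commutes with $p$.

*(When the centre is fixed.)* Since $\vartheta$ swaps $r$ and $q$, it fixes $rq$ and hence the $e_n$ of IV. Applying $\vartheta$ to $qe_n=z_nre_n$ gives $re_n=z_nqe_n=z_n^2re_n$. So $z_ne_n=e_n$ and $qe_n=re_n$ for all $n$. Hence $q=r$. ∎

**5 Proof of Theorem 1 V.** The Lüders product obeys A–E by [W], and hence B′. Let $*$ obey B′, C and E, and let $\vartheta_p$ be the involution that 4 V assigns to $f_p$. Then $f_pf_p=u(\,\cdot\,)u$, where $u:=\sqrt p\,\vartheta_p(\sqrt p)\ge0$. By C,
$$p*p=p\,\vartheta_p(p),\qquad (p*p)*q=\sqrt{p*p}\;q\,\sqrt{p*p}.\tag{1}$$
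Together with D this proves part 1.

**II** *(No twins.)* Suppose that some $\vartheta_p$ moves a central projection $z$ of $s\mathscr As$, where $s=\lceil p\rceil$. Then $e:=z(s-\vartheta_p(z))$ and $\vartheta_p(e)=\vartheta_p(z)(s-z)$ are orthogonal central projections of $s\mathscr As$. They are not both zero, so neither is. Hence they are Jordan twins in $\mathscr A$. If $f_p$ is pure, then $\vartheta_p$ is a $*$-automorphism by fact 5, and they are twins.

So in the absence of Jordan twins (of twins, under B), every $\vartheta_p$ fixes the centre of its corner. Then $p*p=p^2$ by 4 V and (1). Thus D holds, and part 1 applies.

**III** *(Twins.)* Let $e,e'$ be Jordan twins and put $s:=e+e'$. Let $\sigma$ be the involution of $s\mathscr As=e\mathscr Ae\oplus e'\mathscr Ae'$ that swaps the summands along the given isomorphism. Put
$$\Omega:=\{\lambda e+\mu e':\lambda,\mu\in(0,1],\ \lambda\ne\mu\},\qquad
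p*q:=\begin{cases}p\,\sigma(sqs)&p\in\Omega,\\ \sqrt p\,q\sqrt p&p\notin\Omega.\end{cases}$$
Each $p\in\Omega$ is central and invertible in $s\mathscr As$. So A and B′ hold, and B holds when $\sigma$ is a $*$-automorphism.

For $p\in\Omega$ and projections $g,g'$ we have $(p*g)g'=0$ iff $\sigma(sgs)\,sg's=0$. This condition is symmetric in $g$ and $g'$, since the involution $\sigma$ preserves orthogonality of positive elements. So E holds.

For $p=\lambda e+\mu e'\in\Omega$ we have $p*p=\lambda\mu s\notin\Omega$ and $p*(p*q)=\lambda\mu\,sqs=(p*p)*q$. For $p\notin\Omega$ we have $p*p=p^2\notin\Omega$. So C holds.

Yet $p*e=\mu e'\ne\lambda e$ for $p=\lambda e+\mu e'\in\Omega$, so $*$ is not the Lüders product. ∎

## Twists

**6** We turn to Theorem 1 III. In this section we measure, by a family of automorphisms, how far a coherent operation is from the Lüders product.

**II Lemma.** *Every Gudder–Greechie product is coherent.*

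*Proof.* (Based on [SW, Theorems 2.1 and 2.2], which treat $\mathscr B(\mathscr H)$.) Only L2 needs an argument. From $p*0=0$ we get $p|0$, so $p|1$ and $p*1=p$. Thus $p*q\le p$.

Let $e$ be a projection. As $e|e$, we have $e|e^\perp$. So $e*e^\perp=e^\perp*e$ lies below both $e$ and $e^\perp$, and is zero. If $q\le e$, then $e^\perp*q=0$. By S3 and S4 we get $q*e^\perp=0$, $q|e^\perp$ and $q|e$, and hence $e*q=q*e=q$.

Now let $p$ commute with $e$. By the above, $e|pe$ and $e|pe^\perp$. So $e|p$ by S5, and
$$p*e=e*(pe)+e*(pe^\perp)=pe.$$
The projections that commute with $p$ span a norm-dense subspace of the commutant of $p$, and $f_p$ is bounded. This gives L2. ∎

**III** For the rest of this section $*$ is coherent. By L2 and L3,
$$f_p(a)=pa\ \text{ if } pa=ap,\qquad f_pf_q=f_{pq}\ \text{ if } pq=qp.\tag{2}$$
By fact 1 it follows that $f_e=e(\,\cdot\,)e$ for each projection $e$. For central $e$ we get $e(p*q)=(ep)*(eq)$. So $*$ splits into coherent operations on $e\mathscr A$ and $e^\perp\mathscr A$.

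Also $f_{\lambda p}=\lambda f_p$ for $\lambda\in[0,1]$. We may therefore define $f_p$ for all $p\ge0$ by homogeneity, and (2) persists.

**7 Definition.** The *twist* of $*$ at a self-adjoint $h\in\mathscr A$ is
$$\vartheta_h:=e^{-h/2}\,f_{e^h}(\,\cdot\,)\,e^{-h/2}.$$

**II Lemma.** *Each $\vartheta_h$ is a $*$-automorphism, and:*

1. *$\vartheta_h(a)=a$ when $ah=ha$;*
2. *$\vartheta_{h+k}=\vartheta_h\vartheta_k$ when $hk=kh$;*
3. *$\vartheta_h=\vartheta_{gh}$ on $g\mathscr Ag$ when the projection $g$ commutes with $h$.*

*If $\vartheta_h=\mathrm{id}$ for all $h$, then $*$ is the Lüders product.*

*Proof.* By (2), $f_{e^h}$ has the positive inverse $f_{e^{-h}}$, an observation also used in [vdW1]. So $\vartheta_h$ is a unital order automorphism, hence a Jordan automorphism. Item 1 follows from (2).

If $hk=kh$, then $\vartheta_h$ fixes $e^{k/2}$ and so commutes with the map $e^{k/2}(\,\cdot\,)e^{k/2}$. Now (2) gives item 2. Item 3 follows from $\vartheta_h=\vartheta_{gh}\vartheta_{g^\perp h}$ and item 1. As $\vartheta_{h/2}$ fixes the centre, fact 3 shows that $\vartheta_h=\vartheta_{h/2}^2$ is multiplicative.

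If all twists are trivial, then $f_p=\sqrt p(\,\cdot\,)\sqrt p$ for invertible $p$. For an arbitrary effect $p$, put $g_n:=1_{[1/n,1]}(p)$ and $p_n:=pg_n+g_n^\perp$. Then $f_{g_n}f_p=f_{pg_n}=f_{g_n}f_{p_n}$, so
$$g_nf_p(a)g_n=g_n\sqrt p\,a\sqrt p\,g_n.$$
Now use that $g_n\uparrow\lceil p\rceil$ and $f_p=f_{\lceil p\rceil}f_p$. ∎

**III Lemma.** *The twist extends to all self-adjoint operators $k$ affiliated with $\mathscr A$. Each $\vartheta_k$ is a $*$-automorphism that fixes all elements commuting with $k$, and $\vartheta_{k+l}=\vartheta_k\vartheta_l$ when $k$ and $l$ commute.*

Here commutation refers to spectral projections, and $k+l$ is the closed sum.

*Proof.* Put $g_n:=1_{[-n,n]}(k)$. Given $a$, the bounded sequence $b_n:=\vartheta_{kg_n}(g_nag_n)$ obeys $g_nb_mg_n=b_n$ for $m\ge n$, by II. So it converges ultraweakly to the unique element $\vartheta_k(a)$ with $g_n\vartheta_k(a)g_n=b_n$ for all $n$.

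The map $\vartheta_k$ is unital and completely positive, with inverse $\vartheta_{-k}$. It is therefore a normal $*$-automorphism [W, 99 IX]. It fixes what commutes with $k$, by II.

If a projection $g$ commutes with $k$ and $kg$ is bounded, then $g\le g_n$ for some $n$, so $\vartheta_k=\vartheta_{kg}$ on $g\mathscr Ag$. Hence $\vartheta_{k+l}$ and $\vartheta_k\vartheta_l$ agree on the corners of the projections $1_{[-n,n]}(k)1_{[-n,n]}(l)$. These projections increase to $1$, so the two maps agree everywhere by normality. ∎

**8** When there is room for two copies of $L^2(\mathbb R)$, the twist can be computed. We use them as pointers, coupled to $h$ as in von Neumann's model of measurement [vN, Ch. VI]. Write $\mathscr K:=L^2(\mathbb R)\otimes L^2(\mathbb R)$.

**II Proposition.** *Let $\mathscr A=\mathscr M\otimes\mathscr B(\mathscr K)$, and identify $\mathscr M$ with $\mathscr M\otimes1$. There is a self-adjoint operator $\mathfrak t$ affiliated with the centre of $\mathscr M$ such that*
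$$\vartheta_h(a)=e^{i\mathfrak th}\,a\,e^{-i\mathfrak th}\qquad\text{for all }a\in\mathscr M\text{ and self-adjoint }h\in\mathscr M .$$

*Proof.* Let $Q_1,Q_2$ be the position operators of the two copies. Let $U_s,V_s$ be their translation groups, so that $U_s^*Q_1U_s=Q_1+s$ and $V_s^*Q_2V_s=Q_2+s$. Write $\vartheta_j:=\vartheta_{Q_j}$.

*(Finding $\mathfrak t$.)* The automorphism $\vartheta_1$ fixes $\mathscr M$ and all operators on the second copy. So $\vartheta_1(U_s)$ commutes with these. Likewise, $\vartheta_2(V_s)$ commutes with $\mathscr M$ and with all operators on the first copy. In particular it is fixed by $\vartheta_1$.

Since $U_sV_s^*$ commutes with $Q_1+Q_2$, we get
$$U_sV_s^*=\vartheta_1\vartheta_2(U_sV_s^*)=\vartheta_1(U_s)\,\vartheta_2(V_s)^* .$$
Therefore $\chi(s):=U_s^*\vartheta_1(U_s)=V_s^*\vartheta_2(V_s)$. Each of the two expressions commutes with $\mathscr M$ and with one of the copies, so $\chi(s)$ is central.

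It follows that $\chi$ is a one-parameter unitary group. It is strongly continuous because $\vartheta_1$ is normal. By Stone's theorem, $\vartheta_1(U_s)=e^{i\mathfrak ts}U_s$ for some $\mathfrak t$ affiliated with the centre.

*(Coupling.)* Let $W:=\int dE_h(s)\otimes U_s$, where $E_h$ is the spectral measure of $h$. This unitary commutes with $h$, and
$$W^*Q_1W=Q_1+h,\qquad\vartheta_1(W)=e^{i\mathfrak th}W .$$
Both identities are immediate when $h$ has finite spectrum; read the first in terms of $e^{i\lambda Q_1}$. In general, approximate $h$ in norm by step functions of $h$. The corresponding unitaries converge strongly, and the identities pass to the limit.

Let $a\in\mathscr M$. As $a$ commutes with $Q_1$, the element $W^*aW$ commutes with $h+Q_1$. Hence
$$W^*aW=\vartheta_h\vartheta_1(W^*aW)=\vartheta_h\bigl(W^*e^{-i\mathfrak th}ae^{i\mathfrak th}W\bigr)=W^*e^{-i\mathfrak th}\,\vartheta_h(a)\,e^{i\mathfrak th}W .$$
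Cancelling $W$ gives the claim. ∎

## Twisted Products

**9** Everything now depends on whether $a*_tb=b*_ta$ forces $ab=ba$. Put $z:=\frac12+it$ and $0^z:=0$, and write
$$x:=a^z,\qquad y:=b^z,\qquad N:=xy^*.$$
Then $a*_tb=NN^*$ and $b*_ta=N^*N$. So the question is whether $N$ can be normal when $a$ and $b$ do not commute. For matrices it cannot [LW, Theorem 4.2]. We first extend this to all finite algebras.

**II Proposition.** *On a finite von Neumann algebra, $a*_tb=b*_ta$ implies $ab=ba$, and $*_t$ is a Gudder–Greechie product. If the algebra is not commutative, then $*_t\neq *_0$ for $t\neq0$.*

*Proof.* Normal tracial states form a faithful collection and have central supports. So for the first claim we may assume that there is a faithful one, $\tau$.

Left and right multiplication by $a$ commute on $L^2(\tau)$. Let $\nu$ be their joint spectral measure in the vector $N$, so that
$$\int g(\alpha)\,g'(\beta)\,d\nu(\alpha,\beta)=\tau\bigl(N^*g(a)Ng'(a)\bigr).$$
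As $N$ is normal, the two marginals of $\nu$ are equal. As $\lceil a\rceil N=N$, the measure lives on $(0,1]^2$. Its total mass is $\tau(yay^*)=\tau(ba)$. For $\delta>0$,
$$\int\frac{\beta}{\alpha+\delta}\,d\nu=\tau\bigl(y\,a(a+\delta)^{-1}y^*a\bigr)\le\tau(ba).$$
So $\kappa:=\beta/\alpha$ is integrable, and $\int(\kappa-1)\,d\nu\le0$.

Put $\kappa_\delta:=(\beta+\delta)/(\alpha+\delta)\le1+\kappa$. Equality of the marginals gives $\int\log\kappa_\delta\,d\nu=0$. By Fatou's lemma and dominated convergence,
$$\int(\kappa-1-\log\kappa)\,d\nu\le\lim_{\delta\to0}\int(\kappa_\delta-1)\,d\nu\le0 .$$
The integrand on the left is positive unless $\kappa=1$. So $\alpha=\beta$ almost everywhere, which means that $aN=Na$.

Let $s:=\lceil a\rceil$. From $Ns^\perp=s^\perp N=0$ we get $sy^*s^\perp=0$. Then $\tau(syy^*s)=\tau(sy^*ys)$ forces $sys^\perp=0$, so $y$ commutes with $s$. Now $x(ay^*-y^*a)=aN-Na=0$ gives $ay^*=y^*a$, and so $ab=ba$.

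Commuting effects obey $p*_tq=pq$ and $(pq)^z=p^zq^z$. Thus $p|q$ iff $pq=qp$, and S4 and S5 follow. S1 and S2 are clear. S3 holds because $p*_tq=0$ implies $pq=0$.

Finally, a non-commutative algebra has a projection $e$ and an effect $q$ with $eqe^\perp\ne0$. For $p=\lambda e+e^\perp$ we have $e(p*_tq)e^\perp=\lambda^{1/2+it}eqe^\perp$. This differs from its value at $t=0$ for suitable $\lambda\in(0,1)$. ∎

**10** Without a trace the situation changes. Kaplansky [Kap] showed that a product of two normal operators can be normal while the reversed product is not. We need more than that, since our two operators must have their spectra on the spirals $\{\lambda^z\}$ and $\{\lambda^{\bar z}\}$.

For $t\ne0$ these spirals cross more than once. We start from a commuting pair located at two of the crossings, for which $N=1$, and perturb $N$ in the direction of the bilateral shift. Write $\mathscr H:=\ell^2(\mathbb Z)$.

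**II Proposition.** *Let $t_0\ne0$. There is a compact interval $I$ with $t_0$ in its interior, and there are norm-continuous families $(a_t)_{t\in I}$ and $(b_t)_{t\in I}$ of invertible effects on $\mathscr H$, such that*
$$a_t*_tb_t=b_t*_ta_t\quad\text{and}\quad a_tb_t\ne b_ta_t\qquad\text{for all }t\in I.$$

*Proof.* Let $w$ be the shift $w\delta_m=\delta_{m+1}$, and let $P$ be the projection onto the closed span of $\{\delta_m:m<0\}$. Then $PwP^\perp=0$ and $P^\perp wP\ne0$.

**III** *(A Banach algebra.)* Let $\mathscr V\subseteq\mathscr H$ be the Hilbert space with norm
$$\|\xi\|_{\mathscr V}^2=\sum_{m<0}|\xi_m|^2+\sum_{m\ge0}4^m|\xi_m|^2 .$$
Let $\mathfrak B$ consist of those $T\in\mathscr B(\mathscr H)$ for which both $T$ and $T^*$ restrict to bounded operators on $\mathscr V$. With the norm $\max(\|T\|,\|T\|_{\mathscr V},\|T^*\|_{\mathscr V})$, it is a unital Banach algebra with isometric involution. It contains $P$ and $w$.

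Let $\mathfrak D$ be its real subspace of self-adjoint elements that commute with $P$, and let $\mathfrak X:=P\mathfrak BP^\perp$. For $X\in\mathfrak X$ write $\hat X:=X-X^*$. The two vector norms agree on $P\mathscr H$, so
$$\|X\|_{\mathscr V}\le\|X\|\le\|X^*\|_{\mathscr V}.$$
Thus the norm of $\mathfrak X$ is $\|X^*\|_{\mathscr V}$.

We claim that
$$L\colon\mathfrak X\to\mathfrak X,\qquad L(X):=XwP^\perp-PwX,$$
has a bounded right inverse. Put $S:=wP^\perp$ and $S':=w^*P$. Then $L(X)=XS-S'^*X$ and $S'^*S'=P$. Also $\|S^*\|_{\mathscr V}=\frac12$ and $\|S'^*\|_{\mathscr V}=1$. So in
$$\Lambda(R):=-\sum_{j\ge0}S'^{\,j+1}RS^{\,j}$$
the $j$-th term lies in $\mathfrak X$ and has norm at most $2^{-j}\|R\|_{\mathfrak X}$. The sum $L(\Lambda(R))$ telescopes to $R$, which proves the claim.

**IV** *(A chart.)* For $t$ near $t_0$ put $\rho:=e^{-\pi/|t|}$ and $d:=\rho P+P^\perp$. Note that $\rho^{2it}=1$. Given $h,k\in\mathfrak D$ and $J\in\mathfrak X$, the operators
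$$a:=d^2e^h,\qquad b:=e^{\hat J}\,d^{-2}e^k\,e^{-\hat J}\tag{3}$$
are positive and invertible. Because $\rho^{2it}=1$, we have $a^z=de^{zh}$ and $b^{\bar z}=e^{\hat J}d^{-1}e^{\bar zk}e^{-\hat J}$.

Hence
$$\Psi_t(h,k,J,R):=a^zb^{\bar z}-1+R$$
defines a map $\mathfrak D\times\mathfrak D\times\mathfrak X\times\mathfrak X\to\mathfrak B$ of real Banach spaces. It is smooth jointly with $t$, and $\Psi_t(0)=0$. Its derivative at $0$ is
$$(h,k,J,R)\mapsto T:=(zh+\bar zk)+(\rho-1)(J+\rho^{-1}J^*)+R .$$

This is an isomorphism. Indeed, $zh+\bar zk=\frac12(h+k)+it(h-k)$ with $t\ne0$, so $h$ and $k$ are determined by the diagonal blocks of $T$, which may be arbitrary. The block $P^\perp TP$ determines $J$, and then
$$R=P(T-\rho T^*)P^\perp .\tag{4}$$

By the inverse function theorem, $\Psi_t$ has an inverse near $0$ that depends smoothly on $(t,T)$. Let $\zeta(t,T)$ be its $R$-component. Then $\zeta(t,0)=0$, and $D_T\zeta(t,0)$ is given by (4). Whenever $\zeta(t,T)=0$, we have $1+T=a^zb^{\bar z}$ with $a$ and $b$ as in (3).

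**V** *(A normal solution.)* The operator $n:=(w+\rho w^*)/(1-\rho^2)$ is normal, and $n-\rho n^*=w$. For $X\in\mathfrak X$, the operator $m:=e^{\hat X}ne^{-\hat X}$ is normal too. Near $(t_0,0,0)$ define the smooth $\mathfrak X$-valued map
$$G(t,\varepsilon,X):=\int_0^1D_T\zeta(t,u\varepsilon m)(m)\,du .$$
Then $\varepsilon G(t,\varepsilon,X)=\zeta(t,\varepsilon m)$, and by (4),
$$G(t,0,X)=Pe^{\hat X}we^{-\hat X}P^\perp .$$
So $G(t_0,0,0)=0$, and the derivative in $X$ at that point is $X\mapsto P(\hat Xw-w\hat X)P^\perp=L(X)$.

Apply the implicit function theorem to $G(t,\varepsilon,\Lambda(R))$, whose derivative in $R$ at $(t_0,0,0)$ is the identity. We obtain a continuous $X(t,\varepsilon)$ with $X(t_0,0)=0$ and $G(t,\varepsilon,X(t,\varepsilon))=0$. By IV there are $a,b$ as in (3), continuous in $(t,\varepsilon)$, such that
$$N=a^zb^{\bar z}=1+\varepsilon m .$$
This $N$ is normal, so $a*_tb=b*_ta$.

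**VI** *(The solution does not commute.)* At $(t_0,0)$ we have $h=0$ and $P^\perp mP=(1-\rho^2)^{-1}P^\perp wP\ne0$. So for $(t,\varepsilon)$ near $(t_0,0)$ we have $P^\perp mP\neq0$, and $P$ is a spectral projection of $a$. If $a$ and $b$ commuted, then $P$ would commute with $N$. This is false when $\varepsilon\ne0$.

Fix a small $\varepsilon\ne0$ and a small interval $I$, and multiply $a$ and $b$ by a positive constant to make them effects. ∎

## Uniqueness

**11** We now combine the two halves.

**II Lemma.** *Let $\mathscr M=\mathscr M_0\otimes\mathscr B(\mathscr H)$, and let $*$ be a coherent operation on the effects of $\mathscr M\otimes\mathscr B(\mathscr K)$. Then $\vartheta_{h\otimes1}=\mathrm{id}$ for all self-adjoint $h\in\mathscr M$.*

*Proof.* The map $\vartheta_{h\otimes1}$ fixes $1\otimes\mathscr B(\mathscr K)$, so it suffices to show that the operator $\mathfrak t$ from 8 II is zero. Suppose that its spectrum contains $t_0\ne0$, and take $I,a_t,b_t$ from 10 II.

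The central projection $c:=1_I(\mathfrak t)$ is non-zero. The spectrum $\Sigma\subseteq I$ of $\mathfrak tc$ in $c\mathscr M$ contains $t_0$. Together with $c(1\otimes\mathscr B(\mathscr H))$, the element $\mathfrak tc$ generates a copy of the $C^*$-algebra $C(\Sigma,\mathscr B(\mathscr H))$ in $c\mathscr M$.

Consider the invertible effects $p:=(a_t)_{t\in\Sigma}+c^\perp$ and $q:=(b_t)_{t\in\Sigma}+c^\perp$ of $\mathscr M$. By 8 II, $f_p$ acts on $C(\Sigma,\mathscr B(\mathscr H))$ pointwise as $a_t*_t(\,\cdot\,)$, and it fixes $c^\perp$. The same goes for $f_q$ and $b_t$. So $p*q=q*p$, and L3 gives $f_pf_q=f_qf_p$.

Evaluate this at $t_0$, writing $x:=a_{t_0}^{1/2+it_0}$ and $y:=b_{t_0}^{1/2+it_0}$. We find that
$$xy\,T\,(xy)^*=yx\,T\,(yx)^*\qquad\text{for all }T\in\mathscr B(\mathscr H).$$
So $xy=\omega yx$ for a scalar $\omega$ of modulus one. Thus $x$ is similar to $\omega x$, and its spectrum is invariant under multiplication by $\omega$. That spectrum lies on a spiral which meets each circle around $0$ only once, so $\omega=1$.

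By Fuglede's theorem, $a_{t_0}=x^*x$ then commutes with $b_{t_0}=y^*y$. This contradicts 10 II. ∎

**III** To reach an arbitrary $h$ we must make room for $\mathscr K$ beside it.

**IV Lemma.** *Let $h$ be a self-adjoint element of a properly infinite algebra. There are projections $e_n\uparrow1$ that commute with $h$ and obey $e_n^\perp\sim1$.*

*Proof.* We first note:

(†) If $e,e'$ are orthogonal projections with $e+e'\sim1$, then $ce\sim c$ and $c^\perp e'\sim c^\perp$ for some central projection $c$.

Indeed, choose $c$ by the comparison theorem, so that $ce'\lesssim ce$ and $c^\perp e\lesssim c^\perp e'$. If $c'\le c$ is central and $c'e$ is finite, then $c'\sim c'e+c'e'$ is finite, so $c'=0$. Thus $ce$ is zero or properly infinite. Halving it gives $c\sim ce+ce'\lesssim ce$. The argument for $c^\perp$ is the same.

Assume that $0\le h\le1$. We construct projections $1=r_0\ge r_1\ge\dotsb$ in the algebra generated by $h$ and the centre, and central elements $0=\lambda_0,\lambda_1,\dotsc$, such that
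$$r_n\sim1,\qquad 0\le(h-\lambda_n)r_n\le2^{-n}.$$
Given $r_n$ and $\lambda_n$, apply (†) to $e:=r_n1_{(-\infty,2^{-n-1}]}(h-\lambda_n)$ and $e':=r_n-e$. Then put $r_{n+1}:=ce+c^\perp e'$ and $\lambda_{n+1}:=\lambda_n+2^{-n-1}c^\perp$.

The $\lambda_n$ converge in norm to a central $\lambda$, and $r:=\bigwedge_nr_n$ obeys $hr=\lambda r$. So every projection below $r$ commutes with $h$.

Choose a central projection $c_0$ such that $c_0r$ is finite and $c_0^\perp r$ is zero or properly infinite. Choose projections $g_n\downarrow0$ below $c_0^\perp r$ with $g_n\sim c_0^\perp r$. Put
$$e_n^\perp:=r_n-r+g_n .$$
These projections commute with $h$ and decrease to $0$. We have $c_0^\perp e_n^\perp\sim c_0^\perp r_n\sim c_0^\perp$. Applying (†) to $r_n-r$ and $r$, and using that $c_0r$ is finite, we also get $c_0e_n^\perp=c_0(r_n-r)\sim c_0$. ∎

**12 Proof of Theorem 1 III.** The implication 1⇒2 is 6 II.

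**II** *(2⇒3.)* Write $\mathscr A$ as the direct sum of a finite and a properly infinite algebra. Suppose that the finite summand is not commutative. Use $*_1$ on it and the Lüders product on the other summand. By 9 II this is a second Gudder–Greechie product.

**III** *(3⇒1.)* Let $*$ be coherent. By 6 III we may treat the two summands separately, and the commutative one is settled by L2. So let $\mathscr A$ be properly infinite, and let $h\in\mathscr A$ be self-adjoint. By 7 II, 11 IV and normality, it suffices to show that $\vartheta_h=\mathrm{id}$ on $e\mathscr Ae$ whenever the projection $e$ commutes with $h$ and $e^\perp\sim1$.

Write $e^\perp=\sum_{j\ge0}g_j$ with $g_j\sim1$. The projections $e+g_0,g_1,g_2,\dotsc$ are equivalent and sum to $1$. So we may identify $\mathscr A$ with $\mathscr M\otimes\mathscr B(\mathscr K)$ in such a way that $e+g_0=1\otimes k_0$ for a rank-one projection $k_0$. Here $\mathscr M\cong\mathscr A$ is properly infinite, hence of the form $\mathscr M_0\otimes\mathscr B(\mathscr H)$.

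Now $eh=h'\otimes k_0$ for some self-adjoint $h'\in\mathscr M$. Applying item 3 of 7 II twice, and then 11 II, we find that on $e\mathscr Ae$
$$\vartheta_h=\vartheta_{h'\otimes k_0}=\vartheta_{h'\otimes1}=\mathrm{id}.$$

**IV** *(With E.)* Let $\mathscr A$ be arbitrary, and let $*$ be coherent and obey E. For $h\le0$ the order automorphism $f_{e^{h/2}}$ is full and symmetric. By 4 V, $\vartheta_h=\vartheta_{h/2}^2=\mathrm{id}$. Adding a scalar to $h$ does not change $\vartheta_h$, so all twists are trivial, and 7 II applies. ∎

**V Remark.** The hypothesis $p*q=q*p$ in L3 cannot be replaced by $pq=qp$, because every $*_t$ obeys L1, L2 and this weaker rule on every algebra. For $t\ne0$, however, 9 II and the argument of 11 II show that $*_t$ is a Gudder–Greechie product on $\mathscr A$ precisely when $\mathscr A$ is finite.

**13 Conclusion.** Given coherence, purity is never needed, and E is needed exactly when the algebra has a non-commutative finite summand. Among the axioms A–E, the square root axiom D is needed exactly when the algebra has twins. We have not classified all Gudder–Greechie products on finite algebras, and type II₁ factors are the natural next case.
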